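# Minimal orbits of discretised rotations without the coprimality condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reeve-Black and Vivaldi proved that, as λ → 0⁺, the symmetric minimal orbits of the map (x,y) ↦ (⌊λx⌋−y, x) have positive density in every polygon class satisfying a coprimality condition. That condition holds only for a density-zero set of classes. We prove positivity for all but finitely many classes, and we prove that their density formula holds asymptotically for a density-one set of classes. We also give a class for which the density has no limit.

## 1. Introduction

Let F(x,y) = (⌊λx⌋−y, x) on ℤ², with λ > 0 small. After rescaling by λ, the orbits of F⁴ follow the polygonal level curves of the piecewise-affine interpolation of x²+y². The polygons through integer points divide the plane into *polygon classes*, indexed by the set 𝓔 of sums of two squares. For e ∈ 𝓔 put
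$$v=\lfloor\sqrt{e/2}\rfloor,\qquad u=\lfloor\sqrt e\rfloor,\qquad A=2v+1,\qquad U=2u+1 .$$

Each class has a Poincaré section Xᵉ along the diagonal. The fixed points of the return map are the *minimal orbits*, which close after one revolution and play the role of KAM curves. As in [R, §4.2], let δ(e,λ) be the proportion of points of Xᵉ whose orbit is minimal and symmetric under (x,y) ↦ (y,x).

### Previous results

The best result I know of is the main theorem of Reeve-Black's thesis [R, Theorem 4.5], published with Vivaldi as [RV1, Theorem B]. Let v_j be the vertex types of the class; these include every integer in [v,u]. If one of A and U is coprime to all the numbers 2v_j+1 different from itself, then
$$\lim_{\lambda\to0^+}\delta(e,\lambda)=\frac1{AU}.\tag{1}$$
For other classes they report small numerical deviations from (1) and leave convergence open.

Their hypothesis is rarely satisfied. If A is composite with least prime factor p, then A+2p ≤ U for large e, and the same argument applies to U. So for large e the hypothesis forces A or U to be prime. It therefore covers only a proportion O(1/log E) of the classes e ≤ E.

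The sequel [RV2] studies the perturbed dynamics as e → ∞ numerically. Akiyama and Pethő [AP] obtain infinitely many symmetric periodic orbits for each λ ∈ (−2,2), but their argument does not control the number of revolutions.

### New results

**Theorem 1.** For every sufficiently large e ∈ 𝓔,
$$\liminf_{\lambda\to0^+}\delta(e,\lambda)\ \ge\ \exp(-\sqrt e)\ >\ 0 .$$

**Theorem 2.** Fix B > 0. For all e ∈ 𝓔 ∩ [2,E], apart from a proportion O_B(1/log log E),
$$\limsup_{\lambda\to0^+}\big|AU\,\delta(e,\lambda)-1\big|\le(\log e)^{-B}.\tag{2}$$

**Theorem 3.** The limit of δ(104,λ) as λ → 0⁺ does not exist. Both 20973/20995 and 21027/20995 are limit points of AU·δ(104,λ).

All three theorems are unconditional. Theorem 3 shows that (1) itself does not extend to all classes. I have not computed the threshold in Theorem 1, and I cannot remove the exceptional set in Theorem 2 unconditionally. Section 5 shows that it disappears if gaps between primes near x are O_ε(x^ε).

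### Method

We write the passage from the diagonal to the x-axis as a composition of periodic permutations. A step whose modulus is a large prime acts as an independent random jump; this develops the use of coprime moduli in [RV1]. We then show that these jumps smooth out the initial distribution despite the deterministic steps between them.

We use Nash's energy method [N] and Davies's exponential weights [D]. We also use a functional counting inversions, in the spirit of Glimm [G] and Sturm–Swart [SS].

### Arithmetic input and notation

**Jia's theorem** [J]. Fix a sufficiently small ε ∈ (0,10⁻³], put η = 1/20+ε, and let B > 0. For all but O(X(log X)^{−B}) integers x ∈ (X,2X], the interval [x, x+x^η] contains ≫ x^η/log x primes.

We also use Landau's estimate #(𝓔∩[1,E]) ≍ E/√(log E), and the standard sieve bound O(Y/√(log Y)) for the number of elements of 𝓔 in an interval of length Y ≥ 2.

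For odd M, ⟨x⟩_M is the residue of x in (−M/2, M/2). We write ∇φ(x) = φ(x+1)−φ(x). For a function φ, ‖φ‖ is its ℓ² norm; for a real θ, ‖θ‖ is its distance to ℤ. Put L = log v. Implied constants never depend on λ.

## 2. Reduction to a random walk

### 2.1 The steps

The *box* (m,n) is the set of (x,y) ∈ ℤ² with ⌊λx⌋ = m and ⌊λy⌋ = n. We use the following facts from [R, §4.1 and Lemma 4.11], stated in unscaled coordinates for fixed e and small λ.

* Xᵉ lies in the box (v,v). It consists of the points with −A ≤ x−y < A and with x+y in an interval of length ≍_e 1/λ.
* Under F⁴ these points follow a common path of boxes from (v,v) to (u,0), avoiding the corners. From (m,n), the path moves right to (m+1,n) if (m+1)²+n² ≤ e, and otherwise down to (m,n−1).
* A point (x,y) ∈ Xᵉ is symmetric and minimal if and only if x ≡ y (mod A) and its ordinate y* in the box (u,0) satisfies 2y* ≡ u (mod U).

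The map F⁴ takes (x,y) to (x″,y″), where
$$y'=y-\lfloor\lambda x\rfloor,\quad x'=x+\lceil\lambda y'\rceil,\quad y''=y'-\lceil\lambda x'\rceil,\quad x''=x'+\lfloor\lambda y''\rfloor .$$
Put c_n = ⌈n/λ⌉. Let κ_n = 1 if n/λ ∈ ℤ and κ_n = 0 otherwise, so that ⌈λx⌉ > n exactly when x ≥ c_n+κ_n.

In the box (m,n), write a = 2m+1 and b = 2n+1. There F⁴ is translation by (b,−a), except at the exits, where substitution gives
$$F^4(x,\,c_n+\sigma)=(x+b-2+\mathbf 1_{\sigma\ge m+\kappa_n},\ c_n+\sigma-a)\qquad(0\le\sigma<a),$$
$$F^4(c_{m+1}+\sigma-b,\ y+a)=(c_{m+1}+\sigma,\ y-\mathbf 1_{\sigma\ge n+\kappa_{m+1}})\qquad(0\le\sigma<b).$$

So we attach to each box the group ℤ²/ℤ(b,−a). Each step of the path is a bijection between two such groups.

* A *down step*, of *modulus* M = a, sends [x, c_n+σ] to $[x+\mathbf 1_{\sigma\ge m+\kappa_n},\,c_n+\sigma]$.
* A *right step*, of modulus M = b, sends [c_{m+1}+σ, y] to $[c_{m+1}+\sigma,\,y-\mathbf 1_{\sigma\ge n+\kappa_{m+1}}]$.

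On each group define a *height* h = ax+by+constant. Up to an additive constant, the two kinds of step change the height by
$$-2\sigma+a\mathbf 1_{\sigma\ge m+\kappa_n}\qquad\text{and}\qquad 2\sigma-b\mathbf 1_{\sigma\ge n+\kappa_{m+1}}.\tag{3}$$
Each expression runs through M consecutive integers as σ varies. We take h = A(x+y) in the first box, and choose the other constants so that each change of height runs through the integers in (−M/2, M/2).

Call a box *coprime* if gcd(a,b) = 1. The height then identifies its group with ℤ. We identify the group of the first box with ℤ by the bijection A(x+y)+⟨x−y⟩_A. The first box and the coprime boxes are called *stations*.

The condition x ≡ y (mod A) now defines the set Aℤ. The last box is coprime, and the condition on y* defines one residue class modulo U, which we call the *target*.

By (3), a step between two coprime boxes has the form
$$h\mapsto h+\langle\alpha h+\beta\rangle_M ,\tag{4}$$
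where α ≡ −2/b for a down step and α ≡ 2/a for a right step. Both α and 1+α are units modulo M, because both boxes are coprime.

A *shuffle of range R* is a bijection π of ℤ such that π(x)−x is periodic, has mean zero, and is at most R in absolute value. Compositions of shuffles are shuffles.

**Lemma 1.** The composition of g consecutive steps between two stations is a shuffle of range O(gv). Its displacement has period Q = A∏M, where the product is over those steps.

*Proof.* A down step commutes with translation by (Q/a, 0), and a right step with translation by (0, Q/b). Each of these translations adds Q to the height. In a box where the path turns we have ab | Q, so the two translations agree modulo (b,−a). The first step of the whole path has modulus A, so in the first box the translation also preserves x−y modulo A. This proves periodicity.

The steps therefore induce bijections between the finite quotients by these translations. On each quotient σ is uniformly distributed, and so is x−y modulo A on the first. Hence the mean displacement is zero. The bound on the range is immediate. ∎

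Define Θ = Θ(e,λ) so that Θ/(AU) is the density in ℤ of the elements of Aℤ that are carried into the target. This set has a period depending only on e, so
$$\delta(e,\lambda)=\frac{\Theta(e,\lambda)}{AU}+O_e(\lambda).\tag{5}$$
We estimate Θ uniformly in λ. Until Section 7, v is large.

### 2.2 Exact randomisation

Let Ψ be the map between two stations. Select some of its steps, each joining two coprime boxes. Suppose that the i-th selected step has modulus s_i r_i, where r_i is coprime to As_i and to the moduli of all the other steps of Ψ.

With α_i and β_i as in (4), put
$$\rho_i(h)=h+\langle\alpha_ih+\beta_i\rangle_{s_i}.$$
This is a shuffle, since α_i and 1+α_i are units. Let the ξ_i be independent, with ξ_i uniform on {s_i j : |j| < r_i/2}. Form a random map Ψ̃ by replacing the i-th selected step by
$$h\mapsto\rho_i(h)+\xi_i=\rho_i(h+\xi_i).$$

**Lemma 2.** Let Q be coprime to every r_i and divisible by A∏s_i∏M, where the last product is over the unselected steps. If x ∈ ℤ and t is uniform modulo ∏r_i, then Ψ(x+Qt)−Qt has the law of Ψ̃(x).

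*Proof.* The unselected stretches commute with translation by Q. By induction, the position just before the i-th selected step is h+Qt, where h depends only on t modulo r_1⋯r_{i−1}.

The next displacement is ⟨α_i(h+Qt)+β_i⟩_{s_i r_i}. Given the past, it is congruent to α_i h+β_i modulo s_i. By the Chinese remainder theorem it is uniform modulo r_i. This is the law of ρ_i(h)−h+ξ_i. ∎

In particular, for every d,
$$\operatorname{mean}_x\ \mathbb P\big(|\tilde\Psi(x)-x|>d\big)=\text{density of }\{h:|\Psi(h)-h|>d\}.\tag{6}$$
The left side therefore does not depend on which steps are selected.

### 2.3 The prime chain

Let 1 ≤ T ≤ v/L³, and call the columns v < m ≤ v+T the *window*. The path enters column m in row n(m) = ⌊√(e−m²)⌋ and makes n(m)−n(m+1) down steps there. In the window, the slope of √(e−m²) lies between −1−O(T/v) and −1. So each column has at least one down step, and at most O(1).

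Call a column *simple* if it has exactly one down step. Then
$$\text{any }H\text{ consecutive columns of the window include at most }1+O(HT/v)\text{ that are not simple.}\tag{7}$$

A *prime column* is a simple column m of the window for which p = 2m+1 is prime. Let p_1 < ⋯ < p_k be these primes.

All moduli are odd and at most U < 3p_i, and those of right steps are at most A < p_i. So p_i is coprime to A, to U, and to the modulus of every other step of the whole path. The two boxes of the path in its column are coprime.

Select the down steps of the prime columns, with s_i = 1. This gives the *prime chain*
$$h_1=\pi_0(h_0),\qquad h_{i+1}=\pi_i(h_i+\xi_i)\quad(1\le i\le k).\tag{8}$$
Here h_0 is in the first box, the π_i are shuffles, π_k is the identity, and ξ_i is uniform on the integers in (−p_i/2, p_i/2).

Let P_{ij}(x,y) be the transition probability from time i to time j. These kernels are doubly stochastic. Put
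$$f_i(y)=A\sum_{x\in A\mathbb Z}P_{0i}(x,y).$$
Let S be the preimage of the target under the steps that follow the last prime step. It has density 1/U and a period coprime to every p_i. Apply Lemma 2 with Q a multiple of that period to get
$$\Theta=U\cdot\operatorname{mean}_y\big(f_{k+1}(y)\,\mathbf 1_S(y)\big).\tag{9}$$

## 3. Two estimates for shuffled walks

Call a probability law μ on ℤ *admissible* if it is symmetric, has support of diameter O(v), and satisfies
$$1-\hat\mu(\theta)^2\gg\min(1,v\|\theta\|)^2\qquad(\theta\in\mathbb R/\mathbb Z).$$
The jumps of the prime chain are admissible.

**Lemma 3.** Consider any chain of the form (8), with independent admissible jumps and with shuffles π_i of range O(g_i v), where g_i ≥ 1. For every t > 0,
$$\mathbb P(h_j=y\mid h_0=x)\le\exp\Big(-\frac{t|y-x|}v+Ctg_0+C\sum_{i\ge1}\min(t^2g_i^4,\,tg_i)\Big).\tag{10}$$
In particular, if ∑g_i ≪ v, then from every starting point
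$$\mathbb P\Big(|h_j-h_0|>L^2v\big(\textstyle\sum g_i^4\big)^{1/2}\Big)\le v^{-200}.\tag{11}$$

*Proof.* We first show that, for a shuffle π of range R, sums of π(x)−x over intervals are O(R²). Put χ_z(x) = 1_{x<z} − 1_{π(x)<z}. The flux ∑_x χ_z(x) is independent of z because π is a bijection. Its mean over z is the mean displacement, so it is zero. Therefore
$$\Omega(z):=\sum_x\pi(x)\chi_z(x)=\sum_x(\pi(x)-z)\chi_z(x)=O(R^2).$$
Since Ω(z+1)−Ω(z) = π(z)−z, the claim follows.

Now let Pφ = μ∗(φ∘π) be one transition of the chain, and let g be the corresponding g_i. For real t put P_t(x,y) = P(x,y)exp(t(y−x)/v). We claim that its ℓ² operator norm satisfies
$$\|P_t\|\le\exp\big(C\min(t^2g^4,|t|g)\big).\tag{12}$$
Double stochasticity gives the bound exp(C|t|g), so we may assume |t|g³ ≤ 1.

Let φ be real with ‖φ‖ = 1. Put ψ = Pφ and
$$\mathcal D=1-\|\psi\|^2=\sum_{x,y}P(x,y)(\phi(y)-\psi(x))^2 .$$
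With P′(x,y) = (y−x)P(x,y), Taylor expansion gives
$$\|P_t\phi\|^2=1-\mathcal D+\frac{2t}v\langle\psi,P'\phi\rangle+O(t^2g^2).$$
Let ζ(x) = ∑_y P′(x,y) be the drift. By Cauchy–Schwarz,
$$\langle\psi,P'\phi\rangle=\sum_x\zeta(x)\psi(x)^2+O(gv\sqrt{\mathcal D}).$$
We have ζ = μ∗(π−id). So ζ = O(gv), and its sums over intervals are O(g²v²).

Let ψ̄ = v⁻¹∑_{r=1}^v ψ(·+r). Plancherel's identity and admissibility give
$$\|\psi-\bar\psi\|^2+v^2\|\nabla\bar\psi\|^2\ll\int_0^1(1-\hat\mu^2)\,|\widehat{\phi\circ\pi}|^2=\mathcal D .$$
Replacing ψ by ψ̄ and summing by parts, we get |∑ζψ²| ≪ g²v√𝒟. Hence
$$\|P_t\phi\|^2\le1-\mathcal D+C|t|g^2\sqrt{\mathcal D}+Ct^2g^2\le1+C't^2g^4 ,$$
which proves (12).

Multiplying these bounds, for both signs of t, and using the trivial bound for π_0 gives (10). For (11), take t = (∑g_i⁴)^{−1/2} and sum over the O(v²) possible endpoints. ∎

**Lemma 4.** In the prime chain let P = P_{i,i+1}, where i ≥ 1. If φ is constant near +∞ and constant near −∞, then
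$$v^2\|\nabla P\phi\|^2\ll\sum_x\big(P(\phi^2)-(P\phi)^2\big)(x).\tag{13}$$
Moreover, for 1 ≤ i < j, the entries of P_{ij} and the squared ℓ² norms of its rows and columns are all O(1/(v√(j−i))).

*Proof.* Put p = p_i and Δ(r) = ‖φ∘π_i(·+r) − φ∘π_i‖. The right side of (13) equals p⁻²∑_{r<p}(p−r)Δ(r)², while ‖∇Pφ‖ = Δ(p)/p. Now square the inequality Δ(p) ≤ Δ(r)+Δ(p−r) and average over p/3 ≤ r ≤ 2p/3. This gives (13).

A probability vector ψ satisfies ‖ψ‖⁴ ≤ ‖ψ‖_∞² ≤ 2‖ψ‖‖∇ψ‖. Evolve a point mass forwards or backwards, and let N_l be its squared norm after l convolutions. Permutations preserve the norm, so the inequality just proved gives N_{l−1}−N_l ≫ v²N_l³.

Also N_l ≤ 1/v for l ≥ 1. Treating the cases N_{l−1} ≤ 2N_l and N_{l−1} > 2N_l separately, we find N_l⁻² − N_{l−1}⁻² ≫ v². Hence N_l ≪ 1/(v√l).

The bound on entries is trivial for j = i+1. Otherwise split [i,j] in half and apply Cauchy–Schwarz. ∎

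## 4. Proof of Theorem 1

Take T = ⌊v/L³⌋. Apply Jia's theorem and (7). For all but O(T/L⁴) integers x ∈ (A, A+2T], the interval [x, x+x^η] contains ≫ v^η/L of the primes p_i. It follows that k ≫ T/L.

Let g_0,…,g_k be the lengths, each increased by 1, of the runs of columns separated by the prime columns. A run with g_i > v^{1/4} produces ≫ g_i exceptional integers x. So such runs have total length O(T/L⁴). With t = L⁵/T we obtain
$$tg_0+\sum_i\min(t^2g_i^4,tg_i)\ \ll\ tv^{1/4}+t^2v^{3/4}T+tT/L^4\ \ll\ L.$$

Put W = vT/L³. By (10), from every starting point and at every time, the chain is within W of its start with probability at least 1−exp(−L²+O(L)), which is positive. Starting from each point of Aℤ, we see that every run of consecutive zeros of every f_i has length at most 3W.

Convolution with the law of ξ_i either deletes a run of zeros or shortens it by p_i−1 ≥ v. So it multiplies the density of zeros by at most 1−v/(3W). Shuffles preserve that density. The zeros of f_{k+1} therefore have density at most
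$$\exp(-kv/(3W))\le\exp(-cL^2)<\frac1{2U}.$$
Thus f_{k+1} is positive on at least half of S. Its positive values are at least U^{−T}, so (9) gives Θ ≥ U^{−T}/2. Since T log U = o(v), Theorem 1 follows from (5). ∎

## 5. A criterion for equidistribution

Let T = KG ≤ v^{0.45}, where 4 | K and K ≥ 8. Divide the window into K *blocks* of G columns. Assign time i to the block containing the i-th prime column, time 0 to block 1, and time k+1 to block K. Put ℓ = v√G.

Say that P_{ij} has *essential range d* if
$$\operatorname{mean}_x\sum_{|y-x|>d}P_{ij}(x,y)\le v^{-200}.$$

**Proposition 5.** Let 2 ≤ Λ ≤ K, and assume the following.

* **(H1)** Each block contains at least G/Λ prime columns.
* **(H2)** There are γ_1,…,γ_{K−1} ≥ 1, with γ_1 ≤ Λ and ∑γ_ν⁶ ≤ ΛK, such that P_{ij} has essential range γ_νℓ whenever i ≤ j both lie in the union of blocks ν and ν+1.
* **(H3)** Every P_{ij} has essential range W = Λℓ√K.

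Then Θ = 1+O(Λ^C K^{−1/24}), where C is an absolute constant.

*Proof.* Write ≲ for an inequality valid up to a factor O(Λ^C).

Call y *good* if P_{ij}(x,x′) ≤ v^{−100} whenever |x−y| ≤ v³ and |x−x′| exceeds one of the essential ranges prescribed for P_{ij}. By Markov's inequality the other y have density O(v^{−90}). Since 0 ≤ f_i ≤ A, they are negligible in (9). So it suffices to fix a good y and prove
$$|f_{k+1}(y)-1|\lesssim K^{-1/24}.$$

Every kernel has true range O(vT) ≤ v², and W ≤ v². All the sums below therefore involve only points within O(v²) of y. Entries outside the essential ranges contribute O(v^{−10}) to each estimate, and we omit these errors.

**Step 1: early times.** Let i lie in block 2. By (H1) and Lemma 4, the entries of P_{0i} are ≲ 1/ℓ. By (H2), mass has moved a distance at most Λℓ. So for points x and intervals J within O(v²) of y,
$$f_i(x)\lesssim1,\qquad\Big|\sum_{x\in J}(f_i(x)-1)\Big|\lesssim\ell .\tag{14}$$

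**Step 2: step functions stay almost monotone.** Fix a time j in a block ν\* with K/2 < ν\* ≤ 3K/4. Fix integers z < z′ within W+2 of y. For i ≤ j put
$$w_i=P_{ij}\mathbf 1_{[z,\infty)},\qquad w_i'=P_{ij}\mathbf 1_{[z',\infty)}.$$

Let 𝒱(w) = ∑w(1−w). For φ = w_{i+1}, the right side of (13) equals 𝒱(w_i)−𝒱(w_{i+1}). By (H3), 𝒱(w_1) ≪ W. Telescoping gives
$$\sum_{1\le i<j}\big(\|\nabla w_i\|^2+\|\nabla w_i'\|^2\big)\ll W/v^2 .$$
In each block ν with 2 ≤ ν < ν\*, choose a time i_ν that minimises the summand, and call the minimum E_ν. Put i_{ν\*} = j. By (H1),
$$\sum_\nu E_\nu\lesssim\sqrt K/\ell.\tag{15}$$

We measure the failure of monotonicity by the finite sum
$$I(w)=\sum_{x<x'}\big(w(x)-w(x')\big)_+^2 .$$
If P is doubly stochastic with range d, then
$$I(Pw)\le I(w)+\sum_{1\le r\le2d}\|w(\cdot+r)-w\|^2.\tag{16}$$
To see this, apply Jensen's inequality to each term of I(Pw). The resulting coefficient of (w(t)−w(t′))₊² is ∑_{x<x′}P(x,t)P(x′,t′). It is at most 1, and it vanishes if t−t′ > 2d.

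Apply (16) between the times i_ν and i_{ν+1}, with d = γ_νℓ ≤ W. We have I(w_j) = 0. For ν+1 = ν\*, the added term is O(d²) ≲ ℓ²K^{1/3}. For the other ν it is
$$\ll\min\big(d^3E_{\nu+1},\ dW\big).$$
When γ_ν ≤ K^{1/8}, use the first bound together with (15). For the remaining ν, use the second bound together with
$$\sum_{\gamma_\nu>K^{1/8}}\gamma_\nu\le K^{-5/8}\sum_\nu\gamma_\nu^6\lesssim K^{3/8}.$$
Both totals are ≲ ℓ²K^{7/8}. The same argument applies to w′. So at the time i = i_2,
$$I(w_i)+I(w_i')\lesssim\ell^2K^{7/8}.\tag{17}$$

**Step 3: discrepancy at time j.** Let a bar denote the average over the shifts by 1,…,R. For w = w_i or w = w_i′ we have ∑_x(w(x+r)−w(x)) = r, and so
$$\|w(\cdot+r)-w\|_1=r+2\sum_x\big(w(x)-w(x+r)\big)_+ .$$
By (H3), only O(W) values of x contribute to the last sum. Averaging over r and applying Cauchy–Schwarz gives
$$\|w-\bar w\|_1\ll R+\sqrt{W I(w)/R}.$$

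Put φ = w_i−w_i′. Then φ ≥ 0 and ‖φ‖₁ = z′−z ≪ W. By double stochasticity,
$$\sum_{z\le x<z'}(f_j(x)-1)=\sum_x(f_i-1)(\phi-\bar\phi)+\sum_x(f_i-1)\bar\phi .$$
The first bound in (14) shows that the first sum on the right is ≲ ‖φ−φ̄‖₁ in absolute value. The second bound in (14) shows that the second sum is ≲ Wℓ/R. Take R = ⌈ℓK^{11/24}⌉ and use (17) to obtain
$$\Big|\sum_{z\le x<z'}(f_j(x)-1)\Big|\lesssim\ell K^{11/24}.\tag{18}$$
This holds for all the j, z and z′ allowed in Step 2.

**Step 4: smoothing.** Put φ_j(x) = P_{j,k+1}(x,y). The blocks K/2 < ν ≤ 3K/4 contain at least KG/(4Λ) times, and at least that many prime steps follow them.

By Lemma 4, the squared norm of φ_j at the first time after these blocks is ≲ 1/(ℓ√K). Telescoping (13) over these blocks therefore gives a time j in one of them with
$$\|\nabla\phi_j\|^2\lesssim\frac1{v^2KG}\cdot\frac1{\ell\sqrt K}=(\ell\sqrt K)^{-3}.$$
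By (H3) and Cauchy–Schwarz, ‖∇φ_j‖₁ ≲ 1/(ℓ√K). Summation by parts and (18) now give
$$|f_{k+1}(y)-1|=\Big|\sum_x(f_j(x)-1)\phi_j(x)\Big|\lesssim\frac{\ell K^{11/24}}{\ell K^{1/2}}=K^{-1/24}.\qquad∎$$

**A conditional consequence.** Suppose that gaps between primes near x are O_ε(x^ε) for every ε > 0. Take K = G = 4⌈v^{1/5}⌉. By (7), and by (11) applied to the prime chain, (H1)–(H3) hold with Λ = v^{O(ε)}. Under this hypothesis the left side of (2) is therefore O(e^{−1/250}) for *every* e ≥ 1 in 𝓔.

## 6. Proof of Theorem 2

Known bounds on prime gaps are too weak to give (H2) and (H3) in this way. However, (6) allows us to estimate essential ranges with a different selection of steps. The new factors r_i need only be coprime to the other moduli *in the window*, and such factors are much easier to find.

Let v ∈ [X,2X]. In this section we take L = log X, which does not affect (11). Put
$$G=\lceil X^\eta\rceil,\qquad K=4\lceil L^{B'}\rceil,\qquad T=KG,$$
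where B′ is a large constant. We verify (H1)–(H3) with Λ = L⁴⁹, for all but O(X/log L) values of v. The verification is simultaneous for all λ and all e with that value of v.

By (7), at most one column of the window is not simple. Jia's theorem, with a union bound over the K blocks, gives (H1) for all but O(X/L) values of v.

### 6.1 Mixing columns

For a column m of the window, put a = 2m+1 and b = 2n(m)+1. The function m+√(e−m²) is within O(T²/v) = o(1) of its maximum √(2e), which lies in [2v, 2v+2). Hence (a+b)/2 and (a+b−2)/2 both divide
$$\Pi=(2v-1)(2v)(2v+1)(2v+2).$$
Let s(N) be the largest divisor of N composed of primes at most 10T. Call a simple column *mixing* if
$$\gcd(ab,\Pi)=1\qquad\text{and}\qquad s(a)s(b)\le X^{1/3}.$$
The first condition makes the pairs (a−2,b), (a,b) and (a,b−2) coprime. So the right step into a mixing column, and the down step that follows it, both join coprime boxes.

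Select these two steps, with s_1 = s(b), r_1 = b/s_1, s_2 = s(a) and r_2 = a/s_2. Up to the end of the window, all moduli lie in [2v−3T, 2v+3T]. So no prime exceeding 10T divides two different moduli. Each of a and b is the modulus of only one step, and neither equals A. Lemma 2 therefore applies to any stretch between two times of the prime chain, with all the mixing columns wholly inside that stretch selected.

The two selected steps become
$$h\mapsto\rho_2\big(\rho_1(h)+\xi_1+\xi_2\big).$$

*The law of ξ_1+ξ_2 is admissible.* The law μ_i of ξ_i satisfies
$$1-\hat\mu_i(\theta)^2\gg\min(1,\,r_i\|s_i\theta\|)^2 .$$
This suffices unless r_i‖s_iθ‖ ≤ 1 for both i. In that case θ is within 1/v of a fraction with denominator s_1, and within 1/v of one with denominator s_2. These fractions coincide, because s_1s_2 < v/2. They are integers, because gcd(s_1,s_2) = 1. Hence r_1‖s_1θ‖ = b‖θ‖ ≥ v‖θ‖, as required.

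After absorbing ρ_1 and ρ_2 into the neighbouring shuffles, we have a chain to which Lemma 3 applies. Cut the window after each mixing column, and call the resulting intervals *gaps*. Let g denote the length of a gap. By (6) and (11),
$$P_{ij}\text{ has essential range }O\Big(L^2v\big(\textstyle\sum g^4\big)^{1/2}\Big),\tag{19}$$
where the sum is over the gaps that meet the blocks from that of i to that of j.

### 6.2 Gaps are short

Put ω = log L, and let q be the product of the odd primes up to ω. Then q ≤ 4^ω ≤ L². Let s\*(N) be the part of N composed of primes in (ω,10T]. Call an integer x ∈ [X,5X] *H-bad* if
$$\sum_{0\le j<H}\log s^*(x+2qj)\ge HL/10.$$

**Lemma 6.** For 1 ≤ H ≤ T^{1/8}, there are O(XH⁻⁹) H-bad integers.

*Proof.* For primes ω < p ≤ 10T put
$$Z_p(x)=\log p\sum_{c\ge1:\ p^c\le6X}\ \sum_{0\le j<H}\big(\mathbf 1_{p^c\mid x+2qj}-p^{-c}\big).$$
The subtracted terms total at most H(log T+O(1)) ≤ 0.06HL. So a bad x has ∑_p Z_p(x) ≥ 0.04HL.

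Over a full period the Z_p are independent and have mean zero. They satisfy |Z_p| ≪ L and 𝔼|Z_p| ≪ H(log p)/p, so ∑_p 𝔼Z_p² ≪ HL². In the expansion of the eighteenth moment, only terms in which every prime occurs at least twice survive. Therefore
$$\mathbb E\Big(\sum_pZ_p\Big)^{18}\ll(HL^2)^9 .$$

The function ∑_p Z_p is a linear combination of indicators of residue classes, with coefficients of total absolute value O(HT). An intersection of residue classes is empty or is a residue class, and so is counted in an interval with error O(1). Hence
$$\sum_{X\le x\le5X}\Big(\sum_pZ_p(x)\Big)^{18}\ll X(HL^2)^9+(HT)^{18}.$$
The number of bad x is thus O(XH⁻⁹+T¹⁸). Finally, T¹⁸H⁹ ≤ T^{19.125} ≤ X, because η ≤ 0.051. ∎

We now discard two more sets of v.

* Discard v if ∑_{p|Π, p>ω} 1/p > 1/100. This sum has mean O(1/ω), so we lose O(X/log L) values.
* Discard v if, for some J ∈ {3G,T} and some power of two H ≤ T^{1/8}, the interval [2v−3J, 2v+3J] contains more than L²JH⁻⁹ H-bad integers. By Lemma 6 and Markov's inequality, we lose O(X/L) values.

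Fix a remaining v. Let H be a power of two with L² ≤ H ≤ T^{1/8}. Consider a gap of length at least 5qH within the first J columns.

This gap contains 2qH consecutive columns that are simple but not mixing, and a+b is constant on them. Each odd prime excludes at most two residues of m, so some class of m modulo q has gcd(ab,q) = 1. That class supplies at least H different strings of H consecutive members.

In each string, the number of columns with gcd(ab,Π) > 1 is at most
$$\sum_{p\mid\Pi,\ p>\omega}2(H/p+1)\le H/50+O(L)\le H/10 .$$
All the other columns of the string have s\*(a)s\*(b) > X^{1/3}. The values of a form a progression of difference 2q, and so do the values of b. On one of these progressions the sum of log s\* is at least 0.15HL, so its least term is H-bad.

Different strings give different bad integers. Hence the first J columns contain at most L²JH⁻¹⁰ gaps of length at least 5qH.

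Taking J = T and the largest allowed H shows that every gap has length less than 5qH ≤ G. Now sum dyadically over H, and bound the gaps shorter than 10qL² trivially. This gives
$$\sum_{\text{gaps within the first }J\text{ columns}}g^{10}\ll L^{36}J\qquad(J=3G,\ T).\tag{20}$$

### 6.3 Conclusion

Hölder's inequality gives
$$\sum g^4\le\Big(\sum g\Big)^{2/3}\Big(\sum g^{10}\Big)^{1/3}.\tag{21}$$
Over the whole window, (20) and (21) give ∑g⁴ ≪ L¹²T. With (19), this proves (H3).

For (H2), put
$$\gamma_\nu=CL^2\Big(G^{-1}\sum g^4\Big)^{1/2},$$
where the sum is over the gaps that meet block ν or block ν+1. Then γ_ν ≥ 1, and (19) gives the required essential ranges.

These gaps have total length at most 4G, and each gap occurs for O(1) values of ν. So (20) and (21) give
$$\sum_\nu\gamma_\nu^6\ll L^{12}G^{-1}\sum g^{10}\ll L^{48}K .$$
The case J = 3G of (20) gives γ_1 ≪ L⁸. This proves (H2).

If B′ is large enough in terms of B, Proposition 5 and (5) give (2) for every e whose v was not discarded. Each v corresponds to O(X/√L) elements of 𝓔, so we have excluded O(X²/(√L log L)) classes. Summing over dyadic X and using Landau's estimate proves Theorem 2. ∎

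## 7. Proof of Theorem 3

For e = 104 we have A = 15 and U = 21. The path is
$$(7,7),(7,6),(8,6),(8,5),(8,4),(9,4),(9,3),(9,2),(10,2),(10,1),(10,0),$$
with moduli 15, 13, 17, 17, 9, 19, 19, 5, 21, 21.

Take λ = 1/N with 45·17 | N. Then c_n = nN and κ_n = 1. In this section we use the heights
$$h=N(m^2+n^2)+a(x-mN)+b(y-nN),$$
for which (3) holds with no additive constant. Write [·]_M for the least nonnegative residue. A right step adds [2σ]_M to the height, and a down step subtracts [2σ]_M.

The initial classes with x ≡ y (mod 15) are parametrised by z = x+y−14N ∈ ℤ, and have height 98N+15z. The successive steps act as follows.

* The 15-step subtracts τ_0 = [z]₁₅, which leaves h ≡ 14τ_0 (mod 45).
* The 13-step adds some τ_1 ∈ [0,12].
* The two 17-steps subtract 2τ_2, for some τ_2 ∈ [0,16].
* The 9-step adds [−2h]₉, because h ≡ 17σ ≡ −σ (mod 9).
* The two 19-steps subtract τ_3+[τ_3+2N]₁₉, for some τ_3 ∈ [0,18].
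* The 5-step adds [−2h]₅, because h ≡ 19σ ≡ −σ (mod 5).

The last two steps preserve y modulo 21. The target condition y ≡ 5 (mod 21) says that, after the 5-step, h ≡ 1 (mod 3) and h lies in one prescribed class modulo 7.

Reveal z modulo 15, 13, 17, 19 and 7 in turn. This shows that τ_0,…,τ_3 are independent and uniform, and that the condition modulo 7 holds independently with probability 1/7. Hence
$$\Theta=\frac{3\mathcal N}{15\cdot13\cdot17\cdot19}=\frac{\mathcal N}{20995},$$
where 𝒩 counts the quadruples (τ_0,…,τ_3) that give h ≡ 1 (mod 3) after the 5-step. This happens exactly when, just before that step, h ≡ 2j (mod 15) with 5 ≤ j ≤ 9.

Put h = 14τ_0+τ_1−2τ_2. A direct count of the 3315 triples shows that h+[−2h]₉ ≡ 2j (mod 15) holds for 216+d_j of them, where d_j is as follows.

| j | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
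| d_j | 7 | 9 | 7 | 5 | 5 | 2 | 8 | 3 | 3 | 3 | 3 | 8 | 2 | 5 | 5 |

Suppose first that 19 | N. As τ_3 varies, the 19-steps subtract from j every residue modulo 15 once, and also the four values 0, 1, 2, 3. So
$$\mathcal N=5\cdot3315+20\cdot216+(19+20+20+19)=20973 .$$
Suppose instead that 2N ≡ 1 (mod 19). The four extra values are then 8, 9, 9, 10, so
$$\mathcal N=5\cdot3315+20\cdot216+4\cdot33=21027 .$$
Both cases occur for arbitrarily large N. Theorem 3 follows from (5). ∎
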